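\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Tor}{{\rm Tor}}

\title{Quartic double solids with and without\\ a decomposition of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We show that the quartic double solids admitting a Chow-theoretic decomposition of the diagonal form a set of codimension at least $3$, both among the smooth ones and among those with $k\leq 5$ nodes in general position. Thus the very general member of every subfamily of codimension at most $2$ is not stably rational, the case of codimension $0$ being a theorem of Voisin. This follows from an explicit criterion on the equation modulo $2$. We also show that the exceptional set is not empty. The members of a five-dimensional family of smooth quartic double solids are unirational of degree $3$, and those of a three-dimensional subfamily have universally trivial $\CH_0$ group. One of them is branched along Schur's quartic.
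\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$ with $\CH_0(X)=\ZZ$, and let $o\in X(\CC)$. Put $L=\CC(X)$ and let $\delta\in X(L)$ be the generic point. By \cite{BS}, the class $\delta-o\in\CH_0(X_L)$ has finite order. This order is the \emph{torsion order} $\Tor(X)$ of \cite{CL}. It is the smallest $N>0$ for which
\begin{equation}\label{eqdec}
N\Delta_X=N(X\times o)+Z\quad\text{in }\CH^n(X\times X),
\end{equation}
with $Z$ supported on $D\times X$ for a divisor $D$. One says that $X$ has a \emph{Chow-theoretic decomposition of the diagonal} if $\Tor(X)=1$. This is equivalent to the universal triviality of $\CH_0(X)$, and it holds if $X$ is stably rational.

For a quartic form $f$ in four variables, we write $X_f\subset\PP(1,1,1,1,2)$ for the quartic double solid $w^2=f$. If $X_f$ is singular, the properties above refer to a smooth projective model.

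Voisin \cite{Vinv} proved, by degeneration to the Artin--Mumford double solid, that the very general quartic double solid with $k\leq7$ nodes has no decomposition of the diagonal, not even a cohomological one. This was extended to at most nine nodes and to positive characteristic in \cite{ACMV}. Recently Voisin \cite{Vfano} deduced that a very general quartic double solid is stably birational to only finitely many smooth ones, and Ottem \cite{Ottem} found a $10$-nodal example which has a cohomological decomposition but no Chow-theoretic one.

The words ``very general'' exclude a countable union of subvarieties. The results above say only that these have codimension at least $1$. To our knowledge it was also unknown whether any smooth quartic double solid has to be excluded at all. We address these two points in turn.

\subsection{The codimension of the exceptional set and application to stable rationality}

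Let $P_1,\ldots,P_4$ be the coordinate points of $\PP^3$ and let $P_5=(1:1:1:1)$. For $0\leq k\leq5$, let $V_k$ be the space of quartic forms singular at $P_1,\ldots,P_k$. Then $\dim\PP(V_k)=34-4k$, and every quartic with $k$ nodes in linearly general position is projectively equivalent to a member of $\PP(V_k)$.

\begin{theo}\label{introcodim} {\rm (Cf. Theorem \ref{theocodim}.)} Let $0\leq k\leq5$ and let $B\subset\PP(V_k)$ be any irreducible complex subvariety of codimension at most $2$. For very general $f\in B$, the double solid $X_f$ has no Chow-theoretic decomposition of the diagonal, and so is not stably rational. More precisely, this holds whenever the ratios of the coefficients of $f\in V_k$ generate a field of transcendence degree at least $32-4k$ over $\QQ$.
\end{theo}

The case $B=\PP(V_k)$ is \cite[Theorem 0.1]{Vinv} for these values of $k$. Here $B$ is arbitrary and need not contain an Artin--Mumford quartic. For instance, the theorem applies to each of the infinitely many components of the loci of smooth quartic surfaces with Picard number at least $2$ or at least $3$.

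\begin{rema}\label{remasharp}
We make no assumption on the singularities of the members of $B$. In this form, the statement fails in codimension $3$ and fails for six points. Indeed, let $f=q_3^2+q_1q_2$, where the $q_i$ are general quadrics through the given points. The substitution $w=q_3+\lambda q_1$ turns $X_f$ into the quadric surface $\lambda^2q_1+2\lambda q_3=q_2$ over $\CC(\lambda)$, so $X_f$ is rational. These $f$ are the quadratic forms of rank $3$ in the quadrics through the points. They form a set of dimension $12$ in the $15$-dimensional space $V_5$, and of dimension $9$ in the $11$-dimensional space attached to six general points. As they have eight nodes, they do not show that the bound is optimal among quartics with exactly $k$ nodes.
\end{rema}

Theorem \ref{introcodim} comes from a criterion which applies to individual equations, with any singularities.

\begin{Defi}
A quartic form over a field of characteristic $2$ is \emph{special} if, over an algebraic closure, it can be written as $q^2+g$, where $q$ is a quadratic form and the quartic form $g$ either is reducible or has a point of multiplicity at least $3$. We allow $g=0$.
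\end{Defi}

\begin{theo}\label{introcrit} {\rm (Cf. Theorem \ref{theocrit}.)} Let $R\subset\CC$ be a discrete valuation ring of residue characteristic $2$, and let $f$ be a quartic form over $R$ whose reduction is not special. Then $X_f$ has no Chow-theoretic decomposition of the diagonal.
\end{theo}

For example, the smooth double solid $w^2=x^3y+y^3z+z^3t+t^3x$ is not stably rational (Example \ref{excyclic}).

The obstruction is the $2$-form discovered by Koll\'ar \cite{Kollar} on inseparable covers. Totaro \cite{Totaro} showed that it obstructs decompositions of the diagonal. The method was applied to cyclic covers in \cite{CTPcyc}, \cite{Okada} and to a nodal quartic double solid in \cite{Ottem}. For double solids, it is used there when the reduction has \emph{almost nondegenerate} critical points. This condition fails on a hypersurface in the space of quartics, so it gives nothing when $B$ has positive codimension. What we add is the treatment of all isolated critical points with nonzero Hessian, and the classification of the quartics that remain.

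\subsection{Smooth quartic double solids with universally trivial $\CH_0$ group}

Every smooth quartic double solid is irrational \cite{Vduke}. The strongest form of Theorem \ref{introcodim} one could hope for is therefore a positive answer to the following question.

\medskip
{\bf Question}: {\it Does every smooth quartic double solid fail to have a decomposition of the diagonal?}
\medskip

Our second main result is that the answer is no.

\begin{theo}\label{introex} {\rm (Cf. Theorems \ref{theothree} and \ref{theofour}.)} Let
\begin{equation}\label{eqfamily}
f=yA(x,z)+tB(x,z)+h(y,t)
\end{equation}
define a smooth quartic surface, where $A,B$ are cubic forms and $h$ is a quartic form.

{\rm (i)} There is a dominant rational map $\PP^3\dashrightarrow X_f$ of degree $3$.

{\rm (ii)} If moreover $f$ is invariant under a linear involution with eigenvalues $1,1,-1,-1$, then $X_f$ has a Chow-theoretic decomposition of the diagonal. This is the case for every smooth member of the family
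\begin{equation}\label{eqabc}
w^2=x^3y+y^4+z^3t+t^4+a\,xyz^2+b\,x^2zt+c\,y^2t^2 .
\end{equation}
\end{theo}

The families (\ref{eqfamily}) and (\ref{eqabc}) have five and three moduli respectively. For $a=b=c=0$ the branch surface is Schur's quartic. By \cite[Theorem 0.7 and Remark 0.8]{Vinv}, the threefolds in (ii) have a universal codimension $2$ cycle, and the minimal class of their ten-dimensional intermediate Jacobian is algebraic. So in the smooth case, ``very general'' cannot be removed from the cohomological statement of \cite{Vinv} either.

\begin{coro}\label{introcoro} In the $19$-dimensional moduli space of smooth quartic double solids, let $d$ be the largest dimension of a subvariety all of whose members have a Chow-theoretic decomposition of the diagonal. Then $3\leq d\leq16$.
\end{coro}

Smooth cubic threefolds with universally trivial $\CH_0$ group were found by Voisin \cite{Vcubic} and Colliot-Th\'el\`ene \cite{CT}, and stably rational ones by Tschinkel and Zhang \cite{TZ}. As in \cite{CT}, we play a map of degree $3$ against a bound by a power of $2$. Our map comes from the classical syzygy between the covariants of a binary cubic.

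We do not know the value of $d$, nor whether the threefolds (\ref{eqabc}) are stably rational. We obtain no codimension bound for $k=6,7$, and Theorems \ref{introcodim} and \ref{introcrit} make no claim about cohomological decompositions.

\section{A reduction argument modulo $2$}

The first result of this section is the following form of Theorem \ref{introcrit}.

\begin{theo}\label{theocrit} Let $R$ be a discrete valuation ring with fraction field $K$ of characteristic $0$ and residue field of characteristic $2$. Let $F$ be a quartic form over $R$ whose reduction $f$ is not special. Then $X_F$ is geometrically integral, and over any algebraically closed extension of $K$, its smooth projective models do not have universally trivial $\CH_0$ group.
\end{theo}

A proper morphism is called universally $\CH_0$-trivial if it induces an isomorphism on $\CH_0$ after every extension of the ground field. We use three known results.

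\begin{enumerate}
\item[(A)] (\cite[Th\'eor\`eme 1.14]{CTP}, \cite[Theorem 2.3]{Totaro}.) Let $\mathcal X$ be flat and proper over a discrete valuation ring with algebraically closed residue field, with geometrically integral fibers. Assume that the special fiber $Y$ has a universally $\CH_0$-trivial resolution $\widetilde Y\to Y$, and that the geometric generic fiber has a resolution with universally trivial $\CH_0$ group. Then $\CH_0(\widetilde Y)$ is universally trivial.
\item[(B)] (\cite[Proposition 1.8]{CTP}.) A proper morphism is universally $\CH_0$-trivial if its fiber over every scheme-theoretic point has universally trivial $\CH_0$ group.
\item[(C)] (\cite[Lemma 2.2]{Totaro}.) In any characteristic, a smooth projective variety with universally trivial $\CH_0$ group has $H^0(\Omega^i)=0$ for all $i>0$.
\end{enumerate}

Let $\kappa$ be an algebraically closed field of characteristic $2$ and let $f$ be a quartic form over $\kappa$. By Euler's relation, $df$ is a section of $\Omega^1_{\PP^3}(4)$. Its zero scheme $\Gamma_f$ is the \emph{critical locus}. At a critical point, the Hessian of $f$ in an affine chart is an alternating form in three variables, so it has rank $0$ or $2$. Neither $\Gamma_f$ nor the Hessian changes when a square is added to $f$.

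\begin{lemm}\label{lenormal} At a critical point with nonzero Hessian, there are formal coordinates $x,y,z$ and a power series $\psi$ such that either $f=\psi^2+xy$, or $f=\psi^2+xy+z^{2m+1}$ with $m\geq1$. In the first case $\Gamma_f$ is a smooth curve near the point, and in the second case the point is isolated in $\Gamma_f$.
\end{lemm}

\begin{proof} After a linear change of coordinates and subtraction of a square, $f=xy$ modulo terms of order at least $3$. The equations $f_x=f_y=0$ then define a smooth formal curve tangent to the $z$-axis. Translating $x$ and $y$ by series in $z$, we may assume that it is the $z$-axis. Thus
$$f=\varphi(z)+\alpha x^2+\beta xy+\gamma y^2,$$
where $\beta$ is a unit and $\alpha,\gamma$ lie in the maximal ideal of $\kappa[[x,y,z]]$. By Hensel's lemma, the binary form with coefficients $\alpha,\beta,\gamma$ is a product of two linear forms which reduce to $x$ and $y$. We take these as new coordinates $x,y$.

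The even part of $\varphi$ is a square. Its odd part is either $0$ or $z^{2m+1}$ times a unit, with $m\geq1$. The unit has a $(2m+1)$-th root, which we absorb into $z$. The ideal of $\Gamma_f$ is then $(x,y)$ or $(x,y,z^{2m})$.
\end{proof}

\begin{prop}\label{propspecial} {\rm (i)} The form $f$ is special if and only if either the Hessian vanishes at some critical point, or $\dim\Gamma_f>0$.

{\rm (ii)} If the Hessian is nonzero at all critical points, then $\Gamma_f$ consists of finitely many points and at most one irreducible curve.
\end{prop}

We first show how this implies the theorem.

\begin{proof}[Proof of Theorem \ref{theocrit}] Universal triviality of $\CH_0$ is invariant under extension of algebraically closed fields. We may therefore enlarge $R$ and assume that its residue field $\kappa$ is algebraically closed. The scheme $w^2=F$ is finite and flat over $\PP^3_R$. Its special fiber $\pi:Y\to\PP^3_\kappa$, given by $w^2=f$, is integral because $f$ is not a square. Hence the generic fiber is geometrically integral as well. By (A) and (C), it is enough to construct a universally $\CH_0$-trivial resolution $\widetilde Y\to Y$ with $H^0(\widetilde Y,\Omega^2)\neq0$.

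By Proposition \ref{propspecial}, $\Gamma_f$ is finite and the Hessian is nonzero at each of its points. The variety $Y$ is smooth over $U=\PP^3\setminus\Gamma_f$. We recall Koll\'ar's construction. On $U$, the section $df$ defines a subbundle $\OO(-4)\subset\Omega^1_{\PP^3}$, whose quotient $E$ has determinant $\omega_{\PP^3}(4)\cong\OO$. As $\pi^*df=d(w^2)=0$, the pull-back of $1$-forms factors through $\pi^*E$. A generator of $\omega_{\PP^3}(4)$ thus gives a $2$-form $\eta$ on $\pi^{-1}(U)$. If $x,y,z$ are local or formal coordinates at any point of $\PP^3$, critical or not, then up to a unit at this point
\begin{equation}\label{eqeta}
\eta=\frac{dx\wedge dy}{f_z}=\frac{dy\wedge dz}{f_x}=\frac{dz\wedge dx}{f_y}.
\end{equation}
Where $f_z\neq0$, the functions $x,y,w$ are coordinates on $Y$, so $\eta\neq0$.

By Lemma \ref{lenormal}, after replacing $w$ by $w+\psi$, a singular point of $Y$ is formally isomorphic to the origin of
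$$Y_m:\ w^2=xy+z^{2m+1},$$
and $\eta$ is a unit times $\eta_m=dz\wedge dx/x$. By (\ref{eqeta}), $\eta_m$ is regular away from the origin. For $m=0$, the variety $Y_0$ is smooth and $\eta_0$ is regular everywhere.

Let $m\geq1$ and blow up the origin. The exceptional divisor is the quadric cone $w^2=xy$ in $\PP^3$, which is covered by the charts of $x$, $y$ and $z$. In the chart $(y,z,w)=x(y_1,z_1,w_1)$ we find
$$w_1^2=y_1+x^{2m-1}z_1^{2m+1},\qquad \eta_m=dz_1\wedge dx,$$
so the blow-up is smooth there and the form is regular. The chart of $y$ is symmetric. In the chart $(x,y,w)=z(x_1,y_1,w_1)$ we find
$$w_1^2=x_1y_1+z^{2m-1},\qquad\eta_m=dz\wedge dx_1/x_1,$$
which is the pair $(Y_{m-1},\eta_{m-1})$.

Hence a sequence of blow-ups of closed points gives a resolution $\widetilde Y\to Y$ on which $\eta$ is regular. The only nontrivial fiber of each blow-up is a cone. Over any field, a closed point of a cone is rationally equivalent to a multiple of the vertex. By (B), each blow-up is universally $\CH_0$-trivial, and so is their composition.
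\end{proof}

\begin{proof}[Proof of Proposition \ref{propspecial}] Suppose that $f=q^2+g$. A point of multiplicity at least $3$ of $g$ is a critical point with zero Hessian. If $g=g_1g_2$, then $df=g_1dg_2+g_2dg_1$ vanishes on $\{g_1=g_2=0\}$, which has positive dimension. This proves one implication of (i).

Conversely, let $(1:0:0:0)$ be a critical point with zero Hessian. The terms of $f$ of degree at least $2$ in $x_0$ then add up to $(x_0\ell)^2$ for a linear form $\ell$. The difference $f-(x_0\ell)^2$ has multiplicity at least $3$ at this point, so $f$ is special.

Assume from now on that the Hessian is nonzero at all critical points. By Lemma \ref{lenormal}, the scheme $\Gamma_f$ is a disjoint union of a finite scheme and of smooth curves. Let $C$ be one of these curves, with degree $e$, genus $g_C$ and normal bundle $N$. Along $C$, the Hessian is an alternating form on $T_{\PP^3}|_C$ with values in $\OO_C(4)$, whose kernel at every point is $T_C$. So $\bigwedge^2N\cong\OO_C(4)$. Since $\deg N=4e+2g_C-2$, we get $g_C=1$, and in particular $e\geq3$.

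The total Chern class of $\Omega^1_{\PP^3}(4)$ is $(1+3H)^4/(1+4H)$, where $H$ is the hyperplane class. Thus $c_1=8H$ and $c_3=20$. By the excess intersection formula \cite[Proposition 6.1 and \S14.1]{Fulton}, the curve $C$ contributes $8e-\deg N=4e$ to $c_3$, while each isolated point contributes a positive amount. The degrees of the curves therefore add up to at most $5$. This proves (ii), and shows that $e\in\{3,4,5\}$.

It remains to prove that $f$ is special if such a curve $C$ exists. The restriction $f|_C$ has zero differential, so it is the square of a section of $\OO_C(2)$. The map
$$H^0(\PP^3,\OO(2))\to H^0(C,\OO_C(2))$$
is surjective. For $e=3,4$ this holds because $C$ is a complete intersection. For $e=5$ both spaces have dimension $10$, and the map is injective because a smooth quintic curve on a plane or a quadric has genus $0$, $2$ or $6$ \cite[IV.6.4.1]{Hartshorne}.

So there is a quadric $q$ such that $g=f-q^2$ vanishes on $C$. As $dg=df$, the form $g$ is singular along $C$. Suppose that $g$ is nonzero and irreducible. A general plane section is then an integral quartic curve with at least $e$ singular points, so $e=3$. But then the restriction of $g$ to the plane of $C$ is a quartic singular along a cubic curve, hence zero. This contradicts the irreducibility of $g$.
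\end{proof}

\begin{example}\label{excyclic}
Let $F=x^3y+y^3z+z^3t+t^3x$, which defines a smooth complex surface. Modulo $2$, the critical points are given by
$$x^2y=t^3,\quad y^2z=x^3,\quad z^2t=y^3,\quad t^2x=z^3.$$
If one coordinate vanishes, they all do. Setting $t=1$ we find $x=z^3$, $y=z^{-6}$ and $z^{20}=1$, so the critical locus is finite. The Hessian is nonzero there because $f_{xy}=x^2$. By Proposition \ref{propspecial}, Theorem \ref{theocrit} applies.
\end{example}

We now turn to the codimension bound.

\begin{theo}\label{theocodim} {\rm (Cf. Theorem \ref{introcodim}.)} Let $0\leq k\leq5$, let $F\in V_k$ be a nonzero complex quartic form, and let $K$ be the field generated over $\QQ$ by the ratios of its coefficients. If $K$ has transcendence degree at least $32-4k$, then $X_F$ has no Chow-theoretic decomposition of the diagonal.
\end{theo}

This contains Theorem \ref{introcodim}. Indeed, the points of $\PP(V_k)$ which do not satisfy the hypothesis lie on countably many subvarieties of codimension at least $3$, and none of these contains $B$.

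\begin{proof} Over any field, the permutations of $P_1,\ldots,P_5$ are induced by projective transformations. Let $\mathcal Q$ be the five-dimensional space of quadratic forms vanishing at these points. With $P_1=(1:0:0:0)$, the forms
$$a_1=x_1(x_0-x_2),\qquad a_2=x_2(x_0-x_3),\qquad a_3=x_3(x_0-x_1)$$
lie in $\mathcal Q$ and have linear parts $x_1,x_2,x_3$ at $P_1$. The form $a_0=(x_0-x_1)(x_0-x_2)$ vanishes at $P_2,\ldots,P_5$ and not at $P_1$. So the four quartics $a_0a_i$ are singular at $P_2,\ldots,P_5$ and span the $1$-jets at $P_1$. The $4k$ conditions defining $V_k$ are therefore independent in every characteristic. Hence $\PP(V_k)$ is a projective space of dimension $34-4k$ over $\ZZ$, with the expected fiber $\PP(V_{k,\kappa})$ over $\kappa$.

By Proposition \ref{propspecial}(i), the special quartics form a closed cone $\Sigma$ defined over $\mathbb F_2$. We will prove the following below.

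\begin{lemm}\label{lecodim} For $0\leq k\leq5$, the set $\Sigma\cap V_{k,\kappa}$ has codimension at least $3$ in $V_{k,\kappa}$.
\end{lemm}

The form $F$ defines a point of the scheme $\PP(V_k)_\QQ$ with residue field $K$. Let $\mathcal B$ be its closure in $\PP(V_k)_{\ZZ_{(2)}}$. This scheme is flat and projective over $\ZZ_{(2)}$, so its special fiber has dimension at least $32-4k$. By the lemma, this fiber has a point $\zeta$ outside $\PP(\Sigma)$. The Noetherian local domain $\OO_{\mathcal B,\zeta}$ is dominated by a discrete valuation ring $R$ with fraction field $K$. Rescale $F$ so that its coefficients lie in $R$ and one of them is a unit. Its reduction lies over $\zeta$, so it is not special, and Theorem \ref{theocrit} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lecodim}] We work over $\kappa$ and drop it from the notation. A component of $\Sigma\cap V_k$ of codimension $c$ is a cone, so it meets the subspace $V_5$ in codimension at most $c$. It therefore suffices to prove that $\dim(\Sigma\cap V_5)\leq12$. Let $\Sigma_0\subset\Sigma$ be the set of forms having a critical point with zero Hessian.

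\medskip
{\it The forms in $\Sigma_0$.} In affine coordinates centered at $P$, the point $P$ is critical with zero Hessian when the three linear terms and the three mixed quadratic terms of $f$ vanish. Let $r(P)$ be the rank of these six conditions on $V_5$. We bound it from below using products of two elements of $\mathcal Q$, which lie in $V_5$.

1) If $P$ is one of the five points, then $r(P)=3$. Indeed, we may take $P=P_1$ and use $a_1a_2$, $a_1a_3$, $a_2a_3$.

2) If $P$ is another point of a line $P_iP_j$, then $r(P)\geq4$. We may assume $P=(1:s:0:0)$ with $s\neq0$. Take $x_0=1$ and coordinates $u=x_1-s$, $x_2$, $x_3$. Besides $a_2$, the space $\mathcal Q$ contains
$$b_0=x_0x_1-x_2x_3,\qquad b_2=x_2(x_1-x_3)-sa_2,\qquad b_3=x_3(x_0-x_2).$$
The lowest order terms of $b_0a_2$, $b_0b_3$, $a_2b_3$, $b_0b_2$ at $P$ are
$$sx_2,\qquad sx_3,\qquad x_2x_3,\qquad s\big(ux_2+(s-1)x_2x_3\big),$$
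which proves the claim.

3) If $P$ is on none of these lines, then $r(P)=6$. The projection from $P$ sends the $P_i$ to five distinct points $p_i$ of a plane, no four of which are collinear. After renumbering, the only triples that can be collinear are $\{1,2,3\}$ and $\{1,4,5\}$. Let $\{i,j\}$ be one of the pairs $\{1,2\}$, $\{1,4\}$, $\{2,4\}$. The plane spanned by the other three points does not contain $P$. Its union with any plane through $P_i,P_j$ is a member of $\mathcal Q$. In this way we get a member which does not vanish at $P$, and three members vanishing at $P$ whose linear parts define the sides of the triangle $p_1p_2p_4$. So $\mathcal Q$ spans the $1$-jets at $P$, and its products span the $2$-jets.

It follows that $\dim(\Sigma_0\cap V_5)\leq\max(0+12,\,1+11,\,3+9)=12$.

\medskip
{\it The forms in $\Sigma\setminus\Sigma_0$.} Let $W$ be the vector space of quartic forms modulo squares. The kernel of $V_5\to W$ consists of the squares of elements of $\mathcal Q$ and has dimension $5$. So we must show that the image of $(\Sigma\setminus\Sigma_0)\cap V_5$ in $W$ has dimension at most $7$.

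A class in this image is represented by a product $\ell c$ of a linear and a cubic form, or by a product $q_1q_2$ of quadratic forms. The class of $\ell c$ is unchanged when $(\ell,c)$ is replaced by $(\lambda\ell,\lambda^{-1}c+\ell\,\ell'^2)$, with $\lambda\in\kappa^*$ and $\ell'$ linear. So these classes form a set of dimension at most $24-5=19$. The class of $q_1q_2$ depends only on $q_1\wedge q_2$, so these classes form a set of dimension at most $17$.

Let $I$ be the set of tuples $([f],Q_1,\ldots,Q_5)$, where $f\in\Sigma\setminus\Sigma_0$, $[f]$ is its class in $W$, and the $Q_i$ are critical points of $f$ in linearly general position. By Proposition \ref{propspecial}(ii), $\Gamma_f$ consists of one curve and finitely many points. If $[f]=[\ell c]$, this curve lies in the plane $\ell=0$, so it contains at most three of the $Q_i$. Therefore
$$\dim I\leq\max(19+3,\,17+5)=22.$$
The group ${\rm GL}_4$ acts on $I$, and acts transitively on the $15$-dimensional variety of $5$-tuples in general position. Hence the fiber of $I$ over $(P_1,\ldots,P_5)$ has dimension at most $7$, as required.
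\end{proof}

\section{Construction of smooth examples}

In this section we work over $\CC$ and prove Theorem \ref{introex}. Let $X$ be a smooth quartic double solid. It is a Fano variety, so $\CH_0(X)=\ZZ$. We keep the notation $L$, $\delta$, $o$ of the introduction. The following standard norm argument will be used for both parts of the theorem.

\begin{lemm}\label{lenorm} Let $\mathfrak G$ be a finite group of automorphisms of $X$, possibly trivial. Assume that the field $M=L^{\mathfrak G}$ has an extension $M'$ of degree $e$ which is purely transcendental over $\CC$. Then
$$e\sum_{g\in \mathfrak G}(g\delta-o)=0\quad\text{in }\CH_0(X_L).$$
\end{lemm}

\begin{proof} The generic point defines a closed point $p$ of $X_M$ of degree $|\mathfrak G|$, with $p_L=\sum_gg\delta$. As $M'$ is purely transcendental, $\CH_0(X_{M'})=\CH_0(X)=\ZZ o$. So $p-|\mathfrak G|\,o$ vanishes over $M'$. Pushing forward to $X_M$ shows that it is killed by $e$, and we extend scalars to $L$.
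\end{proof}

\begin{theo}\label{theothree} {\rm (Cf. Theorem \ref{introex}(i).)} If $f=yA(x,z)+tB(x,z)+h(y,t)$ defines a smooth quartic surface, there is a dominant rational map $\PP^3\dashrightarrow X_f$ of degree $3$. In particular $\Tor(X_f)$ divides $3$.
\end{theo}

\begin{proof} The form $h$ has four distinct roots, since a multiple root would give a singular point on the line $x=z=0$. The forms $A$ and $B$ have no common root, since this would give a singular point on the line $y=t=0$.

To a binary cubic $\Phi=c_0u^3+3c_1u^2v+3c_2uv^2+c_3v^3$ are attached
\begin{gather*}
H=(c_0c_2-c_1^2)u^2+(c_0c_3-c_1c_2)uv+(c_1c_3-c_2^2)v^2,\qquad G=\tfrac13(\Phi_uH_v-\Phi_vH_u),\\
D(\Phi)=(c_0c_3-c_1c_2)^2-4(c_0c_2-c_1^2)(c_1c_3-c_2^2).
\end{gather*}
The discriminant $D(\Phi)$ vanishes exactly when $\Phi$ has a multiple root. Cayley's syzygy is
\begin{equation}\label{eqsyz}
G^2-D(\Phi)\,\Phi^2=-4H^3.
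\end{equation}
Both sides are covariants of weight $6$, so it is enough to check it for $\Phi=u^3+v^3$, where $H=uv$, $G=u^3-v^3$ and $D=1$. This normal form also shows that, when $D(\Phi)\neq0$, the form $H$ is nonzero and $G/\Phi:\PP^1\to\PP^1$ has degree $3$.

\begin{lemm} There are binary cubics $P,Q$ such that $D(yP+tQ)=h(y,t)$.
\end{lemm}

\begin{proof} By Riemann's existence theorem, there is a connected triple cover of $\PP^1$ with monodromies $(12),(12),(23),(23)$ at the roots of $h$ and no other branch point. It has genus $0$, so it is given by $(u:v)\mapsto(y:t)=(-Q:P)$ for coprime cubics $P,Q$. The quartic form $D(yP+tQ)$ vanishes exactly at the roots of $h$, so it is a nonzero multiple of $h$. It remains to multiply $P$ and $Q$ by a suitable constant.
\end{proof}

Set $t=v=1$ and $\Phi=yP+Q$, so that $\Phi,H,G$ are polynomials in $y$ and $u$. Let $X'\subset\mathbb A^4$, with coordinates $(y,u,\xi,\zeta)$, be defined by
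\begin{equation}\label{eqcover}
yA(\xi,\zeta)+B(\xi,\zeta)=yP(u,1)+Q(u,1).
\end{equation}
The cubic forms $A-P$ and $B-Q$ in $\xi,\zeta,u,v$ are coprime, because they have no common zero on the line $u=v=0$. So $X'$ is irreducible. It is rational because (\ref{eqcover}) is linear in $y$.

Put $\rho=-4^{1/3}H/\Phi$ and
$$x=\rho\,\xi,\qquad z=\rho\,\zeta,\qquad w=G/\Phi .$$
By (\ref{eqsyz}) and (\ref{eqcover}),
$$w^2-h(y,1)=-\frac{4H^3}{\Phi^2}=\rho^3\Phi=\rho^3\big(yA(\xi,\zeta)+B(\xi,\zeta)\big)=yA(x,z)+B(x,z).$$
These formulas thus define a rational map $X'\dashrightarrow X_f$.

Let $(x,y,z,w)$ be a general point of $X_f$. Then $(y,w)$ is a general point of $\mathbb A^2$. So the equation $G/\Phi=w$ has exactly three solutions $u$, and $\rho$ is finite and nonzero at each of them. Each solution determines $(\xi,\zeta)=(x,z)/\rho$, which satisfies (\ref{eqcover}) by the same computation. Hence the map is dominant of degree $3$. The last assertion is Lemma \ref{lenorm} for the trivial group.
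\end{proof}

The next result does not require $f$ to be of the form (\ref{eqfamily}).

\begin{theo}\label{theofour} {\rm (Cf. Theorem \ref{introex}(ii).)} Let $f$ define a smooth quartic surface, and assume that $f$ is invariant under a linear involution with eigenvalues $1,1,-1,-1$. Then $\Tor(X_f)$ divides $4$.
\end{theo}

\begin{proof} In suitable coordinates,
$$f=F_1(x,y)+F_2(x,y;z,t)+F_3(z,t),$$
where $F_2$ has bidegree $(2,2)$. These forms make up a vector space. A decomposition (\ref{eqdec}) with given $N$ specializes from the general fiber of a smooth projective family to every fiber \cite[\S3]{CL}. We may thus assume that $F_1,F_2,F_3$ are general. After a change of the coordinates $x,y$, we have $F_1(m,1)=m\,q(m)$, where $q$ is a quadratic polynomial with distinct nonzero roots.

Write $(x,y,z,t)=(m,1,r\lambda,r)$ and $s=r^2/m$, and abbreviate $F_2(m,1;\lambda,1)$ and $F_3(\lambda,1)$ to $F_2(m,\lambda)$ and $F_3(\lambda)$. Then $L$ is the biquadratic extension of $\CC(m,\lambda,s)$ given by
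$$r^2=ms,\qquad w^2=mT,\qquad\text{where }\ T=q(m)+sF_2(m,\lambda)+s^2mF_3(\lambda).$$
Note that $T$ is quadratic both in $s$ and in $m$. The Galois group is generated by $\sigma:r\mapsto-r$ and $\iota:w\mapsto-w$, which are automorphisms of $X_f$. The fixed fields of $\iota$ and of the whole group are $\CC(m,\lambda,r)$ and $\CC(m,\lambda,s)$, both purely transcendental.

\begin{lemm} The fixed fields of $\sigma$ and of $\sigma\iota$ each have a quadratic extension which is purely transcendental over $\CC$.
\end{lemm}

\begin{proof} We show that each is the function field of a smooth conic, which has a point over a quadratic extension of its ground field that is purely transcendental over $\CC$. This is enough, as a smooth conic with a point is rational.

The fixed field of $\sigma$ is given by $w^2=mT$. This is a conic in $(s,w)$ over $\CC(m,\lambda)$, which is smooth because $F_2^2-4mqF_3\neq0$. For $s=-q(0)/F_2(0,\lambda)$, we have $T=m(\alpha m+\beta)$ with $\alpha,\beta\in\CC(\lambda)$, and $\alpha\neq0$ because $F_2$ is general. So the conic has a point over
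$$\CC(m,\lambda)\big(\sqrt{\alpha m+\beta}\big)=\CC\big(\lambda,\sqrt{\alpha m+\beta}\big).$$

The fixed field of $\sigma\iota$ is generated over $\CC(m,\lambda,s)$ by $v=wr/m$, with $v^2=sT$. This is a conic in $(m,v)$ over $\CC(s,\lambda)$. It is smooth because the discriminant of $T$ with respect to $m$ is nonzero at $s=0$. It has the point $m=0$, $v=s\theta$ over the extension defined by
$$\theta^2=q(0)/s+F_2(0,\lambda),$$
and this extension is $\CC(\lambda,\theta)$.
\end{proof}

Put $\epsilon_g=g\delta-o\in\CH_0(X_{f,L})$. Lemma \ref{lenorm} gives
$$\epsilon_1+\epsilon_\iota=0,\qquad \epsilon_1+\epsilon_\iota+\epsilon_\sigma+\epsilon_{\sigma\iota}=0,\qquad 2(\epsilon_1+\epsilon_\sigma)=0,\qquad2(\epsilon_1+\epsilon_{\sigma\iota})=0.$$
The first two relations give $\epsilon_\sigma+\epsilon_{\sigma\iota}=0$. Adding the last two, we get $4\epsilon_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introex} and Corollary \ref{introcoro}] Part (i) is Theorem \ref{theothree}. In part (ii), $\Tor(X_f)$ divides both $3$ and $4$, so it is $1$. The quartics in (\ref{eqabc}) are invariant under $(x,y,z,t)\mapsto(x,y,-z,-t)$, and have the form (\ref{eqfamily}) with
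$$A=x^3+a\,xz^2,\qquad B=z^3+b\,x^2z,\qquad h=y^4+c\,y^2t^2+t^4.$$

We count moduli at $f_0=x^3y+y^4+z^3t+t^4$. Its Jacobian ideal is
$$J=(x^2y,\ x^3+4y^3,\ z^2t,\ z^3+4t^3),$$
so $f_0$ defines a smooth surface. The tangent space to its ${\rm GL}_4$-orbit is the degree $4$ part of $J$. The ideal $J$ is bihomogeneous in $(x,y)$ and $(z,t)$ and is zero in bidegree $(2,2)$. So $xyz^2$, $x^2zt$, $y^2t^2$ are independent modulo $J$, and the family (\ref{eqabc}) has three moduli. The forms (\ref{eqfamily}) contribute in addition the classes of $y^3t$ and $yt^3$, which gives five moduli.

In particular $d\geq3$. A subvariety of dimension at least $17$ of the moduli space comes from a subvariety of codimension at most $2$ of $\PP(V_0)$. So Theorem \ref{introcodim} gives $d\leq16$.
\end{proof}

\begin{rema}
The quartic $x^3y+z^3t+y^4+y^3t+y^2t^2+yt^3+t^4$ has the form (\ref{eqfamily}) and is invariant under $(x,y,z,t)\mapsto(z,t,x,y)$. It defines a smooth surface both over $\CC$ and modulo $2$. Its double solid has universally trivial $\CH_0$ group by Theorem \ref{introex}. The hypothesis of Theorem \ref{introcrit} therefore cannot be replaced by smoothness of the reduction.
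\end{rema}

\end{document}
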